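# Murphy's law for arithmetically Cohen–Macaulay curves in $\mathbf P^n$ of degree $n$ and genus $0$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every singularity of finite type over $\mathbf Z$ occurs, up to a smooth factor, on the Hilbert scheme of arithmetically Cohen–Macaulay (ACM) curves of degree $n$ and genus $0$ in $\mathbf P^n$, for some $n$. The curves we use are multiple lines whose general hyperplane section is unobstructed. The same result follows for ACM schemes of minimal degree of any positive dimension. We also obtain generically non-reduced components, curves that do not lift to characteristic zero, and components that are not unirational.

## Introduction

Throughout, $k$ is an algebraically closed field of arbitrary characteristic, and Hilbert schemes are taken over $\mathbf Z$. A subscheme of $\mathbf P^n_k$ is *arithmetically Cohen–Macaulay* (ACM) when its homogeneous coordinate ring is Cohen–Macaulay. The degree of an ACM scheme that lies in no hyperplane is at least its codimension plus one. In case of equality the scheme is *of minimal degree*, and its ideal is generated by quadrics and has a linear resolution. The ACM curves of minimal degree in $\mathbf P^n$ are those of degree $n$ and arithmetic genus $0$. They form an open subscheme $\mathbf H^0_n$ of $\mathrm{Hilb}^{nm+1}(\mathbf P^n)$, which contains the rational normal curves.

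The scheme $\mathbf H^0_3$ is smooth and irreducible ([El], [P–S]). Martin-Deschamps and Piene [M-D–P] proved that $\mathbf H^0_4$ is irreducible and singular, and they classified its points. They also recorded an example of Christophersen showing that $\mathbf H^0_8$ is reducible. For every $n$ the reduced curves in $\mathbf H^0_n$ are smoothable ([W], Prop. 5.6), and reduced schemes with a linear resolution by quadrics are classified in all dimensions [E–G–H–P]. This leaves the question of how far the non-reduced curves, and the singularities they produce on $\mathbf H^0_n$, can be described for general $n$.

Following Vakil [V], consider the equivalence relation on pointed schemes generated by smooth morphisms, and call its classes *singularity types*. A collection of schemes satisfies *Murphy's law* if every singularity type of finite type over $\mathbf Z$ occurs on one of them. Vakil proved this for the Hilbert schemes of smooth curves and for the moduli of surfaces of general type. Erman [Er] deduced it for the schemes parametrizing graded Artin algebras with a fixed Hilbert function. Jelisiejew [J2] proved a weaker form, "up to retraction", for Hilbert schemes of points. None of these results applies to $\mathbf H^0_n$, where the genus and the regularity are as small as possible and the only smooth curve is the rational normal one.

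We prove here that *the schemes $\mathbf H^0_n$ satisfy Murphy's law*, in Vakil's original sense (Theorem 5.1). More precisely, to any projective variety $X$ in a sufficiently ample embedding we attach an explicit multiple line $C\in\mathbf H^0_n$, such that the Hilbert schemes at $C$ and at $X$ have the same singularity type (Theorem 4.5). A description of the schemes $\mathbf H^0_n$ for all $n$ would therefore contain the deformation theory of all polarized varieties. The values of $n$ we obtain are large, and our curves are not limits of rational normal curves.

The method is to view $C$ as a family of finite algebras over $\mathbf P^1$, and to give different fibres different tasks. The general fibre has no deformations of negative weight, and this forces every deformation of $C$ to be a filtered multiple line. For this step we use the small tangent space method of Iarrobino and Emsalem [I–E], in the form given to it by Jelisiejew [J1]. One special fibre records the truncated cone over $X$, the object used by Erman. The main point is that this special fibre can neither disappear nor break up under deformation (Proposition 4.3). No condition on its own negative deformations is needed, and this is why no retraction appears.

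Section 1 describes a chart of $\mathbf H^0_n$ by multiplication tables. Section 2 constructs the algebra that controls the general fibre. The curve $C$ is defined in Section 3, and its deformations are determined in Section 4. The consequences are drawn in Section 5.

We write $\mathbf P(U)=\operatorname{Proj}\operatorname{Sym}U$. A vector space with a chosen basis is regarded as coming from a free $\mathbf Z$-module, denoted by the same letter. The letter $\Lambda$ stands for an Artin local ring with maximal ideal $\mathfrak m$ and residue field $k$; it need not contain a field. We use the infinitesimal criteria for smooth and étale morphisms with these rings. In particular, a morphism of schemes of finite type over $\mathbf Z$ is étale at a $k$-point if it is bijective on the deformations of that point over every $\Lambda$.

## 1. ACM curves as multiplication tables

Let $A=\mathbf Z[s,t]$, let $E$ be a free module of rank $n-1$, and put $\mathbf P^n=\mathbf P(A_1\oplus E)$. A point of the affine space
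$$\mathbb A=\operatorname{Hom}\big(\operatorname{Sym}^2E,\ (E\otimes A_1)\oplus A_2\big)$$
is a graded commutative $A$-bilinear multiplication, with unit $1$, on $A\oplus (E\otimes A(-1))$. Let $\mathcal B\subset\mathbb A$ be the closed subscheme defined by associativity. Compare [M-D–P], Prop. 1.4, and, for finite schemes, [Po].

**Proposition 1.1.** *The scheme $\mathcal B$ is an open subscheme of $\mathbf H^0_n$.*

*Proof.* A point of $\mathcal B$ gives a graded algebra which is generated by $A_1\oplus E$ and is free over the polynomial ring in $s,t$. Its Proj is a flat family of ACM curves with Hilbert polynomial $(m+1)+(n-1)m=nm+1$.

Conversely, consider the subschemes $C$ that do not meet the linear space $s=t=0$ and for which the finite projection $f\colon C\to \mathbf P^1$ induces an isomorphism
$$\mathcal O\oplus E(-1)\longrightarrow f_*\mathcal O_C .$$
Both conditions are open in flat families. On such a family, the multiplication of $f_*\mathcal O_C$ is a point of $\mathcal B$. The two constructions are inverse to each other. ∎

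The *fibres* of a point $b\in \mathcal B(k)$ are the fibres of $f$. They are the algebra structures on $k\oplus E$ obtained by giving $(s,t)$ a nonzero value.

### 1.2 Weights

From now on
$$E=V\oplus N\oplus T,\qquad N=\operatorname{Hom}(V,T),$$
where $V$ and $T$ are free modules. We give $A,V,N,T$ the *weights* $0,1,2,3$. A coordinate of $\mathbb A$ which records the component of weight $l$ in a product of elements of weights $i$ and $j$ is given the weight $l-i-j$. Let $\mathcal B^+\subset\mathcal B$ be defined by the vanishing of the coordinates of negative weight, and $\mathcal B^0$ by the vanishing of those of nonzero weight.

For a symmetric trilinear map $\gamma\colon\operatorname{Sym}^3V\to T$, define $\gamma^\sharp\colon \operatorname{Sym}^2V\to N$ by $\gamma^\sharp(x,y)=\gamma(x,y,\cdot)$.

A point of $\mathcal B^0$ is a pair $(\mu,P)$ of linear forms in $s,t$, with coefficients in $\operatorname{Hom}(\operatorname{Sym}^2V,N)$ and $\operatorname{End}(N)$ respectively. The nonzero products of elements of $E$ are
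$$x\cdot y=\mu(x,y),\qquad x\cdot\nu=(P\nu)(x)\qquad (x,y\in V,\ \nu\in N).$$
Associativity only concerns products of three elements of $V$. It says that
$$P\mu=t^2\gamma_0^\sharp+st\,\gamma_1^\sharp+s^2\gamma_2^\sharp \tag{1}$$
for some symmetric trilinear maps $\gamma_0,\gamma_1,\gamma_2$.

The only coordinates of positive weight are the $T$-components of products of two elements of $V$. They do not appear in the equations of $\mathcal B^+$. Hence
$$\mathcal B^+=\mathcal B^0\times\operatorname{Hom}(\operatorname{Sym}^2V,T\otimes A_1). \tag{2}$$

Let $G$ be the group of coordinate changes that fix $s,t$ and send $e\in E$ to $e+\eta(e)$, where $\eta\colon E\to A_1\oplus E$ strictly lowers weights. As a scheme, $G$ is an affine space. It acts on $\mathbb A$ and preserves $\mathcal B$.

Let $B$ be a finite $k$-algebra graded by weights, and let $d>0$. A *deformation of weight $-d$* of $B$ is a flat graded deformation $\widetilde B$ over $k[\varepsilon]/(\varepsilon^2)$, where $\varepsilon$ has weight $d$. We call $B$ *negatively rigid* if $\widetilde B\to B$ has a section, as a map of graded algebras, for every such deformation and every $d>0$.

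The next result is a version over $\mathbf P^1$ of the criterion in [J1].

**Proposition 1.3.** *Let $b\in\mathcal B^0(k)$. Assume that*

*(a) no fibre of $b$ has a nonzero derivation of negative weight;*

*(b) some fibre of $b$ is negatively rigid.*

*Then the action map $G\times\mathcal B^+\to\mathcal B$ is étale at $(1,b)$.*

*Proof.* Let $\mathcal A=\mathcal O\oplus E(-1)$ be the sheaf of algebras on $\mathbf P^1_k$ given by $b$. Consider the part of negative weight of its normalized Hochschild complex, restricted to symmetric cochains in degree $2$:
$$\mathcal Hom(E(-1),\mathcal A)_{<0}\xrightarrow{\ \delta_1\ }\mathcal Hom\big((\operatorname{Sym}^2E)(-2),\mathcal A\big)_{<0}\xrightarrow{\ \delta_2\ }\mathcal Hom\big(E^{\otimes3}(-3),\mathcal A\big)_{<0}.$$
The global sections of the first two terms are $\operatorname{Lie}G$ and $\mathbb A_{<0}$. On global sections, and up to sign, $\delta_1$ is the differential of the orbit map and $\delta_2$ is the differential at $b$ of the associativity equations.

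By (a), $\delta_1$ is injective on every fibre, so its cokernel is locally free. By (b), the complex is exact in the middle at one point of $\mathbf P^1$, hence at the generic point. A global section killed by $\delta_2$ thus gives a torsion section of the cokernel of $\delta_1$, which must be zero. Therefore $\delta_1$ identifies $\operatorname{Lie}G$ with the kernel of $\delta_2$ on $\mathbb A_{<0}$.

Choose a coordinate subspace $L\subset\mathbb A_{<0}$ which is complementary to this kernel over $k$. Put $\mathbb L=L\oplus\mathbb A_{\ge0}$. The map $G\times\mathbb L\to\mathbb A$ is a map of affine spaces with invertible differential at $(1,b)$, so it is étale there. As $\mathcal B$ is invariant under $G$, the same holds for
$$G\times(\mathbb L\cap\mathcal B)\to\mathcal B .$$

It remains to show that $\mathbb L\cap\mathcal B=\mathcal B^+$ near $b$. Let $y$ be the column of coordinates on $L$. Every monomial of an associativity equation of negative weight contains a coordinate of negative weight. On $\mathbb L$ these equations can therefore be written $My=0$, with $M$ a matrix of polynomials. The value $M(b)$ is the matrix of $\delta_2|_L$, which is injective. Thus $M$ has a left inverse near $b$, and $y=0$ on $\mathbb L\cap \mathcal B$ near $b$. ∎

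*Remark 1.4.* The same proof, with a point in place of $\mathbf P^1$, applies to the scheme of algebra structures on $k\oplus E$, which is an open subscheme of the Hilbert scheme of $n$ points in $\mathbf A^{n-1}$. In that case $\mu$ and $P$ are constants. The part of $\mathcal B^0$ where $P$ is invertible is then $GL(N)\times\operatorname{Hom}(\operatorname{Sym}^3V,T)$, which is smooth. So a negatively rigid fibre with $P$ invertible and without negative derivations is a smooth point of the Hilbert scheme of points.

## 2. An algebra attached to a coloured graph

For $\gamma\colon\operatorname{Sym}^3V\to T$, let $B(\gamma)$ be the algebra $k\oplus V\oplus N\oplus T$ with products $xy=\gamma^\sharp(x,y)$ and $x\nu=\nu(x)$. The annihilator of $V$ in $B(\gamma)$ is $T$. We need a negatively rigid algebra of this form in which $T$ has a prescribed dimension $c$. For $c=1$ such algebras are studied in [I–E] and [Sz]. The following construction works for every $c$ and in every characteristic.

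Fix positive integers $c$ and $u$. Let $D\ge5$ be a large integer and put $\Omega=\mathbf F_3^D$. Choose bases $\Sigma_1,\dots,\Sigma_c$ of $\Omega$ such that any five of these $cD$ vectors are linearly independent. They can be chosen one vector at a time. Indeed, each new vector has to avoid a proper subspace and at most $(cD)^4$ subspaces with at most $81$ elements, and this is possible for large $D$.

An *edge of colour $w$* is a triple $\{i,\,i+\sigma,\,i-\sigma\}$ with $i\in \Omega$ and $\sigma\in\Sigma_w$. Each vertex lies on $D$ edges of each colour. Two vertices are *adjacent* if they are distinct and lie on a common edge. We write $i\not\sim j$ if $i$ and $j$ are not adjacent; this includes the case $i=j$.

A ball of radius $2$ in this graph has at most $(2cD+1)^2$ vertices. For large $D$ we may therefore choose a set $\Omega'$ of $u$ vertices at mutual distance at least $3$. Put $\Omega''=\Omega\setminus\Omega'$.

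**Lemma 2.1.**

*(i) Two adjacent vertices lie on a unique edge, and their only common neighbour is the third vertex of that edge.*

*(ii) If $p\neq i$, at most two edges through $p$ contain a neighbour of $i$ other than $p$. For any $p$, at most one edge through $p$ contains a vertex of $\Omega'$ other than $p$.*

*(iii) The vertices at distance at least $2$ from a given vertex form a connected graph.*

*(iv) For each $w$, the set $\Omega''$ is connected by adjacencies of colour $w$.*

*Proof.* Assertion (i) follows from the independence of any three of the chosen vectors. The independence of any four shows that two distinct vertices have at most two common neighbours. This gives the first part of (ii), and the second part follows from the choice of $\Omega'$.

For (iii), let the given vertex be $0$. The whole graph is connected, so it suffices to join any two vertices at distance exactly $2$ from $0$. Both are combinations of some four of the chosen vectors $\sigma_1,\dots,\sigma_4$. Join each of them to $\sigma_1+\dots+\sigma_4$ by changing the coefficients to $1$, one at a time. Every vertex on the way has at least two nonzero coefficients. By the independence of any five vectors, it is neither $0$ nor a neighbour of $0$.

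For (iv), note that $\Omega$ is connected in colour $w$, because $\Sigma_w$ is a basis. Suppose that a path contains consecutive vertices $j,p,j'$ with $p\in\Omega'$. If these lie on one edge, omit $p$. Otherwise replace $p$ by $j+j'-p$, which is at distance $2$ from $p$ and so belongs to $\Omega''$. ∎

Let $V$ have basis $(x_i)_{i\in\Omega}$ and let $T$ have basis $e_1,\dots,e_c$. Then $N$ has the basis $z_{p,w}$, where $z_{p,w}(x_i)=\delta_{pi}e_w$. Define $\beta\colon \operatorname{Sym}^3V\to T$ by
$$\beta(x_i,x_j,x_p)=\begin{cases}e_w&\text{if }\{i,j,p\}\text{ is an edge of colour }w,\\ 0&\text{otherwise.}\end{cases}$$
In $B(\beta)$ we have $x_ix_j=z_{p,w}$ if $\{i,j,p\}$ is an edge of colour $w$, and $x_ix_j=0$ if $i\not\sim j$. By Lemma 2.1 (ii),
$$\text{the products } \beta^\sharp(x_i,x_j) \text{ with } i,j\in\Omega'' \text{ span } N. \tag{3}$$

**Proposition 2.2.** *The algebra $B=B(\beta)$ is negatively rigid.*

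*Proof.* By (3) we can write $B=S/I$ with $S=\operatorname{Sym}V$. The space $I_2$ is spanned by the monomials $x_ix_j$ with $i\not\sim j$ and by the binomials
$$f=x_ix_j-x_{i'}x_{j'},$$
where $\{p,i,j\}$ and $\{p,i',j'\}$ are distinct edges of the same colour.

Let $\widetilde B$ be a deformation of weight $-d$. Homogeneous liftings of the $x_i$ give a map $S\to\widetilde B$. Its restriction to $I$ is $\varepsilon\psi$, where $\psi\colon I\to B$ is $S$-linear of weight $-d$. We have to choose the liftings so that $\psi=0$.

It is enough to obtain $\psi(I_2)=0$. Indeed, by Lemma 2.1 (i) no four vertices are pairwise adjacent, so $I_2$ generates $S_{\ge4}$. Then $\psi(I_3)$ is killed by $V$ and has weight less than $3$, so it vanishes.

For $i\not\sim j$ put $y_{ij}=\psi(x_ix_j)$. If also $i\not\sim l$, then
$$x_l\,y_{ij}=x_j\,y_{il}. \tag{4}$$

1) Suppose $d=1$, so that $y_{ij}\in V$. Let $q\notin\{i,j\}$. By Lemma 2.1 (ii) there is an edge $\{q,l,p\}$, of colour $w$ say, with $l\not\sim i$ and $p\not\sim j$. The coefficient of $z_{p,w}$ on the left of (4) is the coefficient of $x_q$ in $y_{ij}$. On the right it is zero. Thus $y_{ij}$ lies in the span of $x_i$ and $x_j$.

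For $i\ne j$ write $y_{ij}=a_{ij}x_j+a_{ji}x_i$. If $j$ and $l$ are adjacent, and both are at distance at least $2$ from $i$, then (4) gives $a_{ij}=a_{il}$. By Lemma 2.1 (iii), $a_{ij}=a_i$ does not depend on $j$. After subtracting $\varepsilon a_i$ from the lifting of $x_i$, we may assume that $y_{ij}=0$ whenever $i\ne j$.

Let $f$ be one of the binomials, and let $l$ be a vertex outside its two edges. By Lemma 2.1 (i), $l$ is adjacent to at most one vertex of each edge. Both terms of $x_lf$ are therefore multiples of monomials killed by $\psi$, and $x_l\psi(f)=0$. As $q$ runs through the neighbours of $l$, the products $x_lx_q$ are distinct basis vectors of $N$. So these $x_q$ do not occur in $\psi(f)$. Every vertex $q$ has a neighbour outside the two edges, hence $\psi(f)=0$.

Finally, given $i$, choose a binomial $f$ in which $x_ix_j$ occurs. We have
$$x_j\cdot x_i^2=x_i\,f+x_{j'}\cdot x_ix_{i'},$$
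where $i'\ne i$ and $i'\not\sim i$. It follows that $x_jy_{ii}=0$. Since $y_{ii}$ is a multiple of $x_i$ and $x_ix_j\neq0$, we get $y_{ii}=0$.

2) Suppose $d=2$, so that $y_{ij}\in k$. Taking $l\ne j$ in (4) gives $y_{ij}=0$. As above, $x_l\psi(f)=0$ for a suitable $l$, so $\psi(f)=0$.

3) If $d\ge3$, then $\psi(I_2)=0$ for reasons of weight. ∎

The next lemma will prevent the special fibre from breaking up. Products in it are taken in $B(\beta)$.

**Lemma 2.3.** *Let $\Theta\in\operatorname{End}(N)$ satisfy*
$$\big(\Theta(x_ix_l)\big)(x_j)=\big(\Theta(x_jx_l)\big)(x_i)\qquad\text{for all } i,j\in\Omega'',\ l\in\Omega .$$
*Then there is $\theta\in\operatorname{End}(T)$ such that $(\Theta\nu)(x_j)=\theta(\nu(x_j))$ for all $\nu\in N$ and $j\in\Omega''$.*

*Proof.* Let $j\in\Omega''$, let $p\ne j$, and let $w$ be a colour. By Lemma 2.1 (ii) there is an edge $\{p,i,l\}$ of colour $w$ with $i\in\Omega''$ and $l\not\sim j$. Then $x_ix_l=z_{p,w}$ and $x_jx_l=0$, so $(\Theta z_{p,w})(x_j)=0$.

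Next let $\{i,j,l\}$ be an edge of colour $w$ with $i,j\in\Omega''$. The hypothesis reads $(\Theta z_{j,w})(x_j)=(\Theta z_{i,w})(x_i)$. By Lemma 2.1 (iv), this element of $T$ depends only on $w$. We take it to be $\theta(e_w)$. ∎

## 3. The curve attached to a projective variety

Let $X\subset\mathbf P(U)$ be an integral subscheme of positive dimension over $k$, with homogeneous coordinate ring $R$. We call the embedding *sufficiently ample* if the following conditions hold.

(i) $R_1=U$, and $R_j=H^0(X,\mathcal O_X(j))$ for all $j\ge0$.

(ii) $H^i(X,\mathcal O_X(j))=0$ for all $i,j>0$.

(iii) The ideal of $X$ is generated by quadrics, and the relations among these are generated by linear relations.

(iv) $\dim R_3\ge\dim R_2+2$.

Starting from any embedding, all high Veronese re-embeddings are sufficiently ample. Conditions (i), (ii) and (iv) follow from Serre's theorems. Condition (iii) is the property $N_2$, which holds for all high Veronese subrings of a standard graded algebra in any characteristic ([B–C–R]; see also [In]). We fix a sufficiently ample embedding.

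Put $T=R_3$, and apply Section 2 with $c=\dim T$ and $u=\dim U$. Identify $U$ with the span of the $x_i$, $i\in\Omega'$. Let $\rho_0\colon V\to U$ be the projection that kills the $x_i$ with $i\in\Omega''$. Fix a vertex $o\in\Omega'$. Choose the basis of $T$ so that $e_1,\dots,e_{c_0}$ span a complement $T_0$ of $x_oR_2$ in $R_3$. By (iv) we have $c_0\ge2$.

The multiplication of $R$ gives a second symmetric trilinear map
$$\alpha\colon\operatorname{Sym}^3V\to T,\qquad \alpha(x,y,z)=\rho_0(x)\rho_0(y)\rho_0(z).$$
Let $N'$ be the image of $\alpha^\sharp$. It consists of the maps $x\mapsto r\rho_0(x)$ with $r\in R_2$, and it is isomorphic to $R_2$. Let
$$N''=\{\nu\in N:\ \nu(x_o)\in T_0\}.$$
This subspace is spanned by the $z_{p,w}$ with $p\ne o$ or $w\le c_0$. Evaluation at $x_o$ maps $N'$ isomorphically onto $T/T_0$, so $N=N'\oplus N''$. We denote the projections by $\pi'$ and $\pi''$.

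**Lemma 3.1.**

*(i) The map $\gamma\mapsto\pi'\gamma^\sharp$ from $\operatorname{Hom}(\operatorname{Sym}^3V,T)$ to $\operatorname{Hom}(\operatorname{Sym}^2V,N')$ is surjective.*

*(ii) If $\theta\in\operatorname{End}(T)$ satisfies $\theta\circ\nu\in N'$ for all $\nu\in N'$, then $\theta$ is a scalar.*

*Proof.* (i) Under $N'\simeq T/T_0$, the map sends $\gamma$ to $\gamma(x_o,\cdot,\cdot)$ modulo $T_0$. It is surjective because multiplication by $x_o$ from $\operatorname{Sym}^2V$ to $\operatorname{Sym}^3V$ is injective.

(ii) There is $\theta_2\in\operatorname{End}(R_2)$ with $\theta(xr)=x\,\theta_2(r)$ for $x\in U$ and $r\in R_2$. For nonzero $x,y,z\in U$ we get $z\,\theta_2(xy)=y\,\theta_2(xz)$. So the element $\theta_2(xy)/xy$ of the fraction field of $R$ does not depend on $y$, nor, by symmetry, on $x$. Both $\theta_2$ and $\theta$ are multiplication by this element. It belongs to $k$, since $\theta_2$ has an eigenvector. ∎

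We now define
$$P=t\pi'+s\pi'',\qquad \mu=t\alpha^\sharp+(s\pi'+t\pi'')\beta^\sharp. \tag{5}$$
Then $P\mu=t^2\alpha^\sharp+st\,\beta^\sharp$, so $(\mu,P)$ is a point $b\in\mathcal B^0(k)$. Let $C$ be the corresponding curve. It is a multiple structure on the line defined by $E$, and it belongs to $\mathbf H^0_n$ with $n=(c+1)(3^D+1)$.

**Proposition 3.2.** *The point $b$ satisfies the hypotheses of Proposition 1.3. Moreover, the general hyperplane section of $C$ is a smooth point of the Hilbert scheme of $n$ points.*

*Proof.* For $st\ne0$ the map $P$ is invertible, and the fibre is isomorphic to $B(\beta+\tau\alpha)$ with $\tau=t/s$. Negative rigidity is the exactness of a complex of vector spaces whose maps are polynomial in $\tau$. It holds for $\tau=0$ by Proposition 2.2, hence for general $\tau$. This proves (b).

Let $\partial$ be a derivation of weight $-d<0$ of any fibre. Given $i$, choose $j\in\Omega''$ with $j\ne i$ and $j\not\sim i$. Then $x_ix_j=0$, so $\partial(x_i)x_j+\partial(x_j)x_i=0$. As $\partial V\subset k$, this gives $\partial V=0$.

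Suppose $t\ne0$. If $s\neq0$, then $\mu$ is surjective by (3). If $s=0$, the image of $\mu$ contains $N''$ by (3), and it projects onto $N'$. In both cases $V$ generates the fibre, so $\partial=0$.

Suppose $(s,t)=(1,0)$. Then $V\cdot V=N'$, and $x\cdot\nu=\nu(x)$ for $\nu\in N''$. The fibre is generated by $V$ and $N''$. So it suffices to show that $\partial\nu=0$ for $\nu=z_{i,w}\in N''$. This is clear if $d\ge3$. If $d=2$, it follows from $x_j\nu=0$ for $j\ne i$. If $d=1$, take any $p\in\Omega$ and a colour $w'\le c_0$ different from $w$. Then $\nu'=z_{p,w'}$ lies in $N''$, and $\nu\nu'=0$ gives
$$\nu'(\partial\nu)+\nu(\partial\nu')=0 .$$
The two terms are multiples of $e_{w'}$ and of $e_w$, so both vanish. Hence $x_p$ does not occur in $\partial\nu$, for any $p$. This proves (a).

By Remark 1.4, a general fibre is a smooth point of the Hilbert scheme of points. The fibres are hyperplane sections of $C$, and smoothness is an open condition, so the last assertion follows. ∎

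## 4. Deformations of weight zero

By Proposition 1.3 and (2), it remains to study $\mathcal B^0$ near $b$. We begin with the special fibre. The first part of the following proof is the usual comparison between a variety and its truncated cone (cf. [P–S], [Er]).

**Lemma 4.1.** *Let $\gamma$ be a deformation of $\alpha$ over $\Lambda$. Assume that the image of $\gamma^\sharp$ is contained in a direct summand $N'_\Lambda$ of $N_\Lambda$ which lifts $N'$. Then this image equals $N'_\Lambda$, and*
$$\gamma(x,y,z)=g\big(\rho(x)\rho(y)\rho(z)\big)$$
*for a unique triple consisting of a flat deformation $X_\Lambda\subset\mathbf P(U_\Lambda)$ of $X$, an isomorphism $g\colon H^0(\mathcal O_{X_\Lambda}(3))\to T_\Lambda$ lifting the identity, and a projection $\rho\colon V_\Lambda\to U_\Lambda$ lifting $\rho_0$.*

*Proof.* By Nakayama's lemma, the maps $\gamma^\sharp\colon\operatorname{Sym}^2U_\Lambda\to N'_\Lambda$ and $\gamma\colon\operatorname{Sym}^3U_\Lambda\to T_\Lambda$ are surjective. Their kernels $Q_2$ and $Q_3$ are direct summands, which lift the spaces of quadrics and cubics containing $X$.

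We have $U_\Lambda Q_2\subset Q_3$. The map $U_\Lambda\otimes Q_2\to Q_3$ is surjective modulo $\mathfrak m$, hence split surjective. So every linear relation among the quadrics of $X$ lifts. By condition (iii), the algebra $R_\Lambda=\operatorname{Sym}U_\Lambda/(Q_2)$ is flat over $\Lambda$. Put $X_\Lambda=\operatorname{Proj}R_\Lambda$. By (i) and (ii), $R_\Lambda$ is the ring of sections of $X_\Lambda$. The maps $\gamma^\sharp$ and $\gamma$ identify its parts of degrees $2$ and $3$ with $N'_\Lambda$ and $T_\Lambda$. This defines $g$.

Conversely, the ring of sections of any deformation of $X$ is a flat quotient of $\operatorname{Sym}U_\Lambda$, with ideal generated by quadrics. The deformation is then cut out by the cubics containing it. So $X_\Lambda$ and $g$ are unique.

Let $v\in V_\Lambda$. For $x\in U_\Lambda$, regard $\varphi(x)=\gamma^\sharp(v,x)\in N'_\Lambda$ as a section of $\mathcal O_{X_\Lambda}(2)$. The symmetry of $\gamma$ gives $y\,\varphi(x)=x\,\varphi(y)$ for $x,y\in U_\Lambda$. The local sections $\varphi(x)/x$ therefore glue to an element $\rho(v)$ of $H^0(\mathcal O_{X_\Lambda}(1))=U_\Lambda$. It is the unique element of $U_\Lambda$ such that $\gamma^\sharp(v-\rho(v),x)=0$ for all $x\in U_\Lambda$.

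In particular, $v-\rho(v)$ is killed by the elements $\gamma^\sharp(x,y)$ with $x,y\in U_\Lambda$. These span $N'_\Lambda$, which is the whole image of $\gamma^\sharp$. Hence $\gamma(v-\rho(v),\cdot,\cdot)=0$, and the formula follows. ∎

**Lemma 4.2.** *A deformation $P_\Lambda$ of the pencil $P=t\pi'+s\pi''$ can be written uniquely as*
$$P_\Lambda=\big((t+sF')\pi'_\Lambda+(s+tF'')\pi''_\Lambda\big)h .$$
*Here $\pi'_\Lambda,\pi''_\Lambda$ are the projections of a decomposition $N_\Lambda=N'_\Lambda\oplus N''_\Lambda$ lifting the given one, $F'\in\operatorname{End}N'_\Lambda$ and $F''\in\operatorname{End}N''_\Lambda$ are zero modulo $\mathfrak m$, and $h\in GL(N_\Lambda)$ lifts the identity. If the coordinate $s$ is replaced by $s+\lambda t$, with $\lambda\in\mathfrak m$, then the decomposition is unchanged and $F''$ is replaced by $F''-\lambda$.*

*Proof.* Write $P_\Lambda\,P_\Lambda(1,1)^{-1}=t(1-M)+sM$. The endomorphism $M$ lifts $\pi''$. By Hensel's lemma there is a unique $M$-stable decomposition of $N_\Lambda$ lifting $N'\oplus N''$. We take $F'=M(1-M)^{-1}$ on the first summand and $F''=(1-M)M^{-1}$ on the second, and $h$ is then determined.

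Conversely, in any expression as in the statement the decomposition is $M$-stable, and $F',F''$ are given by these formulas. The last assertion follows from uniqueness. ∎

Let $(\mu_\Lambda,P_\Lambda)$ be a deformation of $b$ in $\mathcal B^0$. The maps $\gamma_0,\gamma_1,\gamma_2$ of (1) are deformations of $\alpha,\beta,0$. Write $P_\Lambda$ as in Lemma 4.2, project (1) to the two summands, and eliminate the coefficients of $h\mu_\Lambda$. We obtain
$$\pi''_\Lambda\gamma_0^\sharp=F''\pi''_\Lambda\gamma_1^\sharp-F''^{\,2}\pi''_\Lambda\gamma_2^\sharp, \tag{6}$$
$$\pi'_\Lambda\gamma_2^\sharp=F'\pi'_\Lambda\gamma_1^\sharp-F'^{\,2}\pi'_\Lambda\gamma_0^\sharp. \tag{7}$$
The endomorphism $F''$ measures how the special fibre $s=0$ breaks up. We show that this fibre can only move as a whole.

**Proposition 4.3.** *For every deformation of $b$ in $\mathcal B^0$, the endomorphism $F''$ is a scalar.*

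*Proof.* We use induction on the length of $\Lambda$, the case $\Lambda=k$ being trivial. Choose a nonzero $\varepsilon\in\mathfrak m$ with $\varepsilon\mathfrak m=0$. By induction, $F''$ is a scalar modulo $\varepsilon$. After a change of the coordinate $s$, we may assume that it is zero modulo $\varepsilon$. Then $F''\pi''_\Lambda=\varepsilon\Theta$, where $\Theta$ is an endomorphism of the $k$-vector space $N$ that vanishes on $N'$. Equation (6) becomes
$$\pi''_\Lambda\gamma_0^\sharp=\varepsilon\,\Theta\beta^\sharp. \tag{8}$$

Modulo $\varepsilon$, Lemma 4.1 applies to $\gamma_0$. Lift the resulting projection to a projection $\rho\colon V_\Lambda\to U_\Lambda$. For $i\in\Omega''$ put $\tilde x_i=x_i-\rho(x_i)$, so that $\tilde x_i\equiv x_i$ modulo $\mathfrak m$. Then
$$\gamma_0(\tilde x_i,\cdot,\cdot)=\varepsilon\,\Phi_i$$
for a $k$-linear map $\Phi_i\colon\operatorname{Sym}^2V\to T$. For $i,j\in\Omega''$ and $x\in V$, the symmetry of $\gamma_0$ gives
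$$\Phi_i(x_j,x)=\Phi_j(x_i,x).$$
Evaluating (8) at $(\tilde x_i,x)$ gives an equality in $N$:
$$\pi''\big(\Phi_i(x,\cdot)\big)=\Theta\beta^\sharp(x_i,x). \tag{9}$$

Elements of $N'$ vanish on $x_j$ for $j\in\Omega''$. So evaluating (9) at $x_j$ yields
$$\Phi_i(x,x_j)=\big(\Theta\beta^\sharp(x_i,x)\big)(x_j).$$
The left side is symmetric in $i$ and $j$, hence Lemma 2.3 applies to $\Theta$. We get $\theta\in\operatorname{End}(T)$ such that
$$\Phi_i(x_j,\cdot)=\theta\circ\beta^\sharp(x_i,x_j)\qquad(i,j\in\Omega'').$$
Substitute this in (9), with $x=x_j$, and use (3). It follows that
$$\pi''(\theta\circ\nu)=\Theta\nu\qquad\text{for all }\nu\in N .$$
In particular $\theta\circ\nu\in N'$ for $\nu\in N'$, and $\theta$ is a scalar by Lemma 3.1 (ii). Hence $\Theta=\theta\pi''$, and $F''=\varepsilon\theta$ is a scalar. ∎

We can now parametrize $\mathcal B^0$ near $b$. Let $\mathcal H$ be an open neighbourhood of $X$ in the Hilbert scheme of $\mathbf P(U)$. We take it so small that, for $j=2,3$, the direct images $\mathcal R_j$ of the sheaves $\mathcal O(j)$ are locally free quotients of $\operatorname{Sym}^jU$ commuting with base change, and that $\mathcal R_2$ is a subbundle of $\operatorname{Hom}(U,\mathcal R_3)$. Let $\mathcal M$ be the scheme of finite type over $\mathbf Z$ that parametrizes the following data:

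– a point of $\mathcal H$, an isomorphism $g\colon\mathcal R_3\to T$, and a projection $\rho\colon V\to U$; these define $\gamma_0(x,y,z)=g(\rho(x)\rho(y)\rho(z))$ and the subbundle $\mathcal N'=\operatorname{im}\gamma_0^\sharp$ of $N$;

– a complement of $\mathcal N'$ in $N$, with associated projections $\varpi'$ and $\varpi''$;

– a scalar $\lambda$, an endomorphism $F'$ of $\mathcal N'$, and an element $h\in GL(N)$;

– two symmetric trilinear maps $\gamma_1,\gamma_2$ such that
$$\varpi'\gamma_2^\sharp=F'\varpi'\gamma_1^\sharp-F'^{\,2}\gamma_0^\sharp. \tag{10}$$

Let $m\in\mathcal M(k)$ be the point given by $X$, $g=1$, $\rho=\rho_0$, the complement $N''$, $\lambda=0$, $F'=0$, $h=1$, $\gamma_1=\beta$ and $\gamma_2=0$.

Put $\tilde s=s+\lambda t$, and define two pencils on $\mathcal M$ by
$$P_{\mathcal M}=\big((t+\tilde sF')\varpi'+\tilde s\,\varpi''\big)h,$$
$$h\,\mu_{\mathcal M}=t\gamma_0^\sharp+\tilde s\,(\varpi'\gamma_1^\sharp-F'\gamma_0^\sharp)+\varpi''(t\gamma_1^\sharp+\tilde s\gamma_2^\sharp).$$
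By (10),
$$P_{\mathcal M}\,\mu_{\mathcal M}=t^2\gamma_0^\sharp+\tilde st\,\gamma_1^\sharp+\tilde s^2\gamma_2^\sharp .$$
So these formulas define a morphism $\mathcal M\to\mathcal B^0$, and it sends $m$ to $b$.

**Proposition 4.4.** *At the point $m$, the morphism $\mathcal M\to\mathcal H$ is smooth and the morphism $\mathcal M\to\mathcal B^0$ is étale.*

*Proof.* Without equation (10), the data are parametrized by a scheme smooth over $\mathcal H$. By Lemma 3.1 (i), the differential of (10) with respect to $\gamma_2$ is surjective at $m$. This proves the first assertion.

For the second, we show that a deformation $(\mu_\Lambda,P_\Lambda)$ of $b$ comes from a unique deformation of $m$. By Lemma 4.2 and Proposition 4.3, there is a unique $\lambda\in\mathfrak m$ such that $F''=0$ in the coordinates $\tilde s=s+\lambda t$ and $t$. We work in these coordinates.

Lemma 4.2 determines the decomposition of $N_\Lambda$, the endomorphism $F'$ and the element $h$. Equation (1) determines $\gamma_0,\gamma_1,\gamma_2$. By (6), the image of $\gamma_0^\sharp$ lies in $N'_\Lambda$. So Lemma 4.1 determines $X_\Lambda$, $g$ and $\rho$, and shows that $N'_\Lambda=\operatorname{im}\gamma_0^\sharp$. Equation (7) is then (10).

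We have thus found the only possible deformation of $m$. Its image in $\mathcal B^0$ has the given pencil $P_\Lambda$ and the given product $P_\Lambda\mu_\Lambda$. It also has the given $\mu_\Lambda$, because $\det P_\Lambda$ is not a zero divisor in $\Lambda[s,t]$. ∎

Consider the product $\mathcal Z=G\times\mathcal M\times\operatorname{Hom}(\operatorname{Sym}^2V,T\otimes A_1)$. Propositions 1.1, 1.3, 3.2 and 4.4, together with (2), give the main result of this section.

**Theorem 4.5.** *Let $X\subset\mathbf P(U)$ be an integral projective scheme of positive dimension over $k$, in a sufficiently ample embedding. Let $C\in\mathbf H^0_n$ be the multiple line defined by (5). There are a scheme $\mathcal Z$ of finite type over $\mathbf Z$, a point $z\in\mathcal Z(k)$, and morphisms*
$$\mathrm{Hilb}(\mathbf P(U))\longleftarrow\mathcal Z\longrightarrow\mathbf H^0_n$$
*sending $z$ to $X$ and to $C$, such that the first is smooth at $z$ and the second is étale at $z$.*

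## 5. The singularities of $\mathbf H^0_n$

We use the following theorem of Vakil ([V], Theorem 1.1 and Section 4; see also the proof of Theorem 1.2 in [Er]). For each singularity type of finite type over $\mathbf Z$, there is a smooth connected projective surface $X$, with $\omega_X$ very ample and $H^1(\mathcal O_X)=0$, whose deformation space has this type. For $j\gg0$, the Hilbert scheme has the same type at the image of $X$ under the embedding by $\omega_X^{\otimes j}$.

These embeddings are sufficiently ample for $j\gg0$. So Theorem 4.5 and Proposition 3.2 give the following.

**Theorem 5.1.** *The schemes $\mathbf H^0_n$ satisfy Murphy's law. More precisely, every singularity type of finite type over $\mathbf Z$ occurs on some $\mathrm{Hilb}^{nm+1}(\mathbf P^n)$ at an ACM curve which is supported on a line and whose general hyperplane section is unobstructed.*

**Corollary 5.2.** *Each of the following happens for some $n$.*

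*(i) Over a given algebraically closed field, $\mathbf H^0_n$ has a component that is nowhere reduced.*

*(ii) Over a given algebraically closed field, components of $\mathbf H^0_n$ of any prescribed number of different dimensions pass through one point.*

*(iii) Given a prime $p$ and $j\ge1$, there is an ACM curve of degree $n$ and genus $0$ in $\mathbf P^n_k$, for some $k$ of characteristic $p$, that lifts to the ring of Witt vectors $W_j(k)$ but not to $W_{j+1}(k)$.*

*Proof.* Apply Theorem 5.1 to a double point over the prime field, to a union of coordinate subspaces of different dimensions meeting only at the origin, and to $\operatorname{Spec}\mathbf Z/p^j$. ∎

The construction also gives information on the birational geometry of the components. The analogous statement for Hilbert schemes of points is due to Farkas, Pandharipande and Sammartano [F–P–S].

**Corollary 5.3.** *Let $k=\mathbf C$. For every $g\ge2$, some $\mathbf H^0_n$ has a generically smooth component with a dominant rational map to the moduli space $M_g$. In particular, there are components that are not unirational.*

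*Proof.* Take for $X$ a smooth curve of genus $g$ embedded by a line bundle of large degree. Near $X$, the scheme $\mathcal H$ is smooth and dominates $M_g$. By Theorem 4.5, a small connected neighbourhood $\mathcal Z^\circ$ of $z$ is smooth, dominates $M_g$, and is étale onto an open subset $Z^\circ$ of $\mathbf H^0_n$.

We claim that the curve $C_1$ attached to a point of $\mathcal Z^\circ$ determines the corresponding smooth curve $X_1$ up to isomorphism. After shrinking $\mathcal Z^\circ$, the pencil $\mu$ is generically surjective. Filter $\mathcal O_{C_1}$ by the saturations of the powers of its nilradical. The graded pieces are $\mathcal O$, $V(-1)$, $N(-1)$ and $T(-1)$, on the line $(C_1)_{\rm red}$, with products given by $\mu$ and $P$.

The rank of $P$ is at most $\dim N'$ at the point $\tilde s=0$, and at least $\dim N''>\dim N'$ elsewhere. So $C_1$ determines this point, and with it the triple product $\gamma_0$ up to isomorphism. The kernel of $\rho$ is the set of vectors $v$ with $\gamma_0(v,\cdot,\cdot)=0$. The kernel of $\gamma_0$ on $\operatorname{Sym}^3(V/\ker\rho)$ consists of the cubics containing $X_1$, and these cut out $X_1$. This proves the claim.

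Since $\mathcal Z^\circ\times_{Z^\circ}\mathcal Z^\circ$ is reduced, the morphism $\mathcal Z^\circ\to M_g$ descends to $Z^\circ$. The last assertion holds because $M_g$ is of general type for odd $g\ge25$ [H–M]. ∎

Finally, we pass to higher dimensions.

**Theorem 5.4.** *For each fixed $r\ge1$, the Hilbert schemes of $r$-dimensional ACM schemes of minimal degree satisfy Murphy's law.*

*Proof.* We may assume $r\ge2$. Let $C\in\mathbf H^0_n(k)$, and let $Y=C\times\mathbf P^{r-1}\subset\mathbf P^{r(n+1)-1}$ be the Segre embedding. We have $H^0(\mathcal O_C(j))=0$ for $j<0$ and $H^1(\mathcal O_C(j))=0$ for $j\ge0$. By the Künneth formula, $Y$ is ACM, and the sheaves $\mathcal O_Y(i,j)$ with $i,j\ge0$ have no higher cohomology. The degree of $Y$ is $rn$ and its codimension is $rn-1$, so it is of minimal degree.

By Theorem 5.1, it suffices to show that the morphism
$$\mathbf H^0_n\times GL_{r(n+1)}\to\mathrm{Hilb}(\mathbf P^{r(n+1)-1}),\qquad (C,g)\mapsto g(C\times\mathbf P^{r-1}),$$
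is smooth at $(C,1)$. Let $\Lambda'\to\Lambda$ be a surjection, let $(C_\Lambda,g)$ be a deformation of $(C,1)$ over $\Lambda$, and let $Y'$ be an embedded lifting of $g(C_\Lambda\times\mathbf P^{r-1})$ to $\Lambda'$.

By the vanishing above, the line bundles $\mathcal O(1,0)$ and $\mathcal O(0,1)$ lift to $Y'$, and so do their sections. Lift the homogeneous coordinates of the two factors. The ring $\bigoplus_jH^0(Y',\mathcal O(j,0))$ then defines a flat lifting $C'\subset\mathbf P^n_{\Lambda'}$ of $C_\Lambda$. We get a morphism $Y'\to C'\times\mathbf P^{r-1}$ of flat $\Lambda'$-schemes. It is an isomorphism on the closed fibre, hence an isomorphism.

Since $H^1(\mathcal O_Y)=0$, the given isomorphism $\mathcal O(1)\simeq\mathcal O(1,1)$ extends to $Y'$. So the embedding of $Y'$ differs from the Segre embedding of $C'\times\mathbf P^{r-1}$ by a lifting of $g$. ∎
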